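\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Mrep}{\mathcal M_{\mathrm{rep}}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\linspan}{\operatorname{span}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

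\title[Complementability of Lipschitz-free spaces]{Complementability of Lipschitz-free spaces in the bidual: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'uth and Kalenda showed that the Lipschitz-free space over a nonempty open convex subset of a separable Banach space $X$ is complemented in its bidual exactly when $X$ is isomorphic to a Hilbert space, and they determined when the projection can be contractive. We give a short proof of both results. It uses no Gaussian measures, no measurable fields of subspaces and no gluing of projections. It also removes the separability assumption and identifies the best constant: the free space is $C$-complemented in its bidual if and only if all finite-dimensional subspaces of $X$ are $C$-complemented in $X$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Lipschitz-free space $\F(M)$ over a metric space $M$ is a Banach space which turns Lipschitz maps on $M$ into linear operators. Its systematic use in the nonlinear geometry of Banach spaces began with Godefroy and Kalton~\cite{GK}. Their work leads to the question for which Banach spaces $X$ there is a bounded projection of $\F(X)^{**}$ onto $\F(X)$. The case $X=\ell_1$, motivated by the Lipschitz classification of $\ell_1$, is \cite[Problem~16]{GLZ}.

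C\'uth, Kalenda and Kaplick\'y~\cite{CKK} constructed such a projection for finite-dimensional $X$. Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht~\cite{BGLMPS} refined the construction and obtained norm at most $C$ when $\dim X<\infty$ and all subspaces of $X$ are $C$-complemented. The separable case was then solved by C\'uth and Kalenda~\cite{CK}. Our aim is to give a short proof of their theorem, in the following form.

\begin{thmx}\label{thm:A}
Let $\Omega$ be a convex set with nonempty interior in a real Banach space $X$.
\begin{enumerate}[$(a)$]
\item A bounded projection of $\F(\Omega)^{**}$ onto $\F(\Omega)$ exists precisely when $X$ is isomorphic to a Hilbert space.
\item A contractive projection of $\F(\Omega)^{**}$ onto $\F(\Omega)$ exists precisely when $\dim X\le2$ or $X$ is isometric to a Hilbert space.
\end{enumerate}
\end{thmx}

We do not assume that $X$ is separable. Thus nonseparable Hilbert spaces, which are left aside in \cite[Remark~1.1]{CK}, are covered too. There are two ingredients. The first gives all the `if' statements at once.

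\begin{thmx}\label{thm:B}
Let $C\ge1$ and suppose that all finite-dimensional subspaces of a Banach space $X$ are $C$-complemented in $X$. Then $\F(K)$ is $C$-complemented in its bidual for each nonempty convex set $K\subset X$.
\end{thmx}

The proof is in Section~\ref{sec:B}. Its scheme comes from \cite{CKK}: pass from the bidual to vector measures, and project onto the measures which represent elements of the free space. The use of cylindrical functions and of Singer's theorem on weakly compact sets comes from \cite[Sections~5 and~6]{CK}. The two main steps are done differently. First, the measure is obtained from the Hahn--Banach theorem, directly on an unbounded set. This replaces the Gaussian representation of $\F(\Omega)$ and the gluing theorem of \cite[Sections~3 and~7]{CK}. Second, we only project finitely many measures at a time, approximately, and then use weak compactness. This replaces the measurable fields of subspaces and projections, the proof that they are consistent for different measures, and the separate argument in dimension two.

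The second ingredient is the converse, which is due to C\'uth and Kalenda.

\begin{thmx}\label{thm:C}
Let $C\ge1$ and suppose that $\F(M)$ is $C$-complemented in its bidual for some set $M$ with nonempty interior in a Banach space $X$. Then all finite-dimensional subspaces of $X$ are $C$-complemented in $X$.
\end{thmx}

We prove it in Section~\ref{sec:C}. As in \cite[Section~8]{CK}, we test averaged derivatives, with weights bounded in $L^2$, against sums of small bumps. There the bumps take values in the given subspace $V$ and have to be extended from $V$ to $X$. The extension has a large Lipschitz constant, whose effect is controlled by the uniform regularity theorem of \cite{APPV}. We use instead the $X$-valued bump $(1-\norm x)^+x$, which is $1$-Lipschitz on the whole of $X$. The bound $C$ is then automatic, and an average over signs shows that the resulting operators have values close to $V$.

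To deduce Theorem~\ref{thm:A} we use, as does \cite{CK}, two classical characterizations of Hilbert spaces among real Banach spaces.
\begin{enumerate}[leftmargin=3em]
\item[(LT)] If for some $C$ all finite-dimensional subspaces of $X$ are $C$-complemented, then $X$ is isomorphic to a Hilbert space (Lindenstrauss and Tzafriri \cite{LT}; \cite[Theorem~13.4.3]{AK}).
\item[(K)] If $\dim X\ge3$ and all two-dimensional subspaces of $X$ are $1$-complemented, then $X$ is isometric to a Hilbert space (Kakutani \cite{Kak}; \cite[pp.~98--106]{Amir}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorems~\ref{thm:B} and~\ref{thm:C}, the space $\F(\Omega)$ is $C$-complemented in its bidual if and only if all finite-dimensional subspaces of $X$ are $C$-complemented. Orthogonal projections show that the latter holds for some $C$ when $X$ is isomorphic to a Hilbert space, and for $C=1$ when $X$ is isometric to one. It holds for $C=1$ also when $\dim X\le2$, since lines are $1$-complemented by the Hahn--Banach theorem. The converse implications follow from (LT) and (K).
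\end{proof}

\section{Preliminaries}

Scalars are real. We write $U_X(x,r)$ and $B_X(x,r)$ for open and closed balls, and $U_X$, $B_X$ for the unit balls. A subspace is \emph{$C$-complemented} if it is the range of a linear projection of norm at most $C$. The Fr\'echet derivative of $f$ is $f'$, and $\partial_xf$ is the derivative in the direction $x$. An \emph{ultralimit} over a directed set is the limit along a fixed ultrafilter containing all tails. It exists for any net whose terms are eventually defined and lie in a fixed compact Hausdorff space.

\subsection{Lipschitz-free spaces}
For a metric space $M$ with base point $0$, let $\Lip_0(M)$ be the space of Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\norm\cdot_{\Lip}$. The evaluations $\delta(x)$, $x\in M$, generate the closed subspace $\F(M)$ of $\Lip_0(M)^*$. We need the following basic facts, see \cite{GK,Weaver}.

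We have $\F(M)^*=\Lip_0(M)$, and a bounded net in $\Lip_0(M)$ which converges pointwise converges weak$^*$. A Lipschitz map $\varphi$ from $M$ into a Banach space $X$ with $\varphi(0)=0$ induces an operator $\widetilde\varphi:\F(M)\to X$ of norm $\norm\varphi_{\Lip}$ such that
\[
 x^*(\widetilde\varphi\xi)=\pair{\xi}{x^*\circ\varphi},\qquad \xi\in\F(M),\ x^*\in X^*.
\]
Up to isometry, $\F(M)$ is unaffected by changing the base point, by completing $M$, or by rescaling the metric. If $f$ is defined on a set containing $M$, then $\pair\xi f$ means $\pair\xi{f|_M}$.

\subsection{Vector measures}
Let $X$ be reflexive and let $\mu$ be a countably additive $X$-valued measure with finite variation $|\mu|$. If $|\mu|$ is absolutely continuous with respect to a finite positive measure $\nu$, then $\mu=u\nu$ for some $u\in L^1(\nu;X)$, and $|\mu|=\norm{u(\cdot)}\nu$; see \cite[Chapters~II and~III]{DU}. For a Borel measure $\mu$ and a bounded continuous $X^*$-valued map $\omega$ we put $\int\omega\,d\mu=\int\pair\omega u\,d\nu$. The norm $\norm\mu$ is the total mass of $|\mu|$.

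Singer's theorem (see \cite{Hensgen}) states that, for a compact Hausdorff space $L$, each $m\in C(L;X^*)^*$ has the form $m(\omega)=\int\omega\,d\mu$, where $\mu$ is an $X$-valued Borel measure with regular variation and $\norm\mu=\norm m$.

For a closed set $K\subset X$ with the norm topology, let $\M(K;X)$ be the Banach space of $X$-valued Borel measures on $K$ whose variation is finite and carried by a closed separable set. Such a variation is inner regular with respect to compact sets, as is any finite Borel measure on a Polish space.

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

In this section all finite-dimensional subspaces of $X$ are $C$-complemented. By (LT), $X$ has an equivalent Hilbert norm $\norm\cdot_H$. It has only an auxiliary role: norms without this subscript are computed from the original norm of $X$. We may assume that the convex set $K$ is closed and contains $0$, and we write $\M=\M(K;X)$.

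\subsection{Smooth functions and representable measures}
Let $\Cyl$ consist of the functions $h\circ T$, where $T:X\to\R^k$ is a bounded operator, $h\in C^1(\R^k)$, and both $h$ and $h'$ are bounded. This is a unital algebra which separates points and is stable under composition with functions from $C^1(\R)$. For $f\in\Cyl$ the map $f':X\to X^*$ is bounded and weak-to-norm continuous.

We equip $\Cyl_0=\{f\in\Cyl:f(0)=0\}$ with the norm $\norm f_{\Lip}=\sup_{x\in X}\norm{f'(x)}$. A \emph{null net} is a bounded net in $\Cyl_0$ which tends to zero at each point of $K$. By equicontinuity, it tends to zero uniformly on compact subsets of $K$.

The isometry in the next lemma is a variant of the norming property in \cite[Section~5]{CK}. The description of its range follows the usual proof of Grothendieck's completeness theorem.

\begin{lemma}\label{lem:norming}
Restriction to $\Cyl_0$ identifies $\F(K)$ isometrically with the space of those $\theta\in\Cyl_0^*$ which tend to zero along all null nets.
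\end{lemma}

\begin{proof}
The restriction map is contractive. Let $S\subset K$ be a finite set containing $0$ and let $f\in B_{\Lip_0(K)}$. Taking a norming functional for each difference of points of $S$, we get a linear contraction $T:X\to\ell_\infty^k$ which is isometric on $S$. By McShane's extension theorem and truncation, there is a bounded $1$-Lipschitz function $h$ on $\ell_\infty^k$ with $h\circ T=f$ on $S$. Mollification gives bounded smooth $1$-Lipschitz functions $h_j$ converging uniformly to $h$. The functions $h_j\circ T-h_j(0)$ lie in the unit ball of $\Cyl_0$ and converge to $f$ on $S$. So the restriction map is isometric on $\linspan\delta(S)$ and, by density, on $\F(K)$. In particular, its range is closed.

Elements of $\F(K)$ tend to zero along null nets. Conversely, let $\theta\in\Cyl_0^*$ have this property and let $\varepsilon>0$. There is a finite set $S\subset K$ such that $\theta$ has norm at most $\varepsilon$ on the subspace $\{f\in\Cyl_0:f|_S=0\}$. Indeed, otherwise we could choose norm-one functions $f_S$ with $f_S|_S=0$ and $\theta(f_S)>\varepsilon$, and these would form a null net. Extend $\theta$ from this subspace to $\theta_1\in\Cyl_0^*$ with $\norm{\theta_1}\le\varepsilon$. Then $\theta-\theta_1$ vanishes on $\bigcap_{s\in S}\ker\delta(s)$, so it belongs to $\linspan\delta(S)$. As $\varepsilon$ was arbitrary, $\theta\in\F(K)$.
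\end{proof}

From now on we regard $\F(K)$ as a subspace of $\Cyl_0^*$. Define a contraction $D:\M\to\Cyl_0^*$ and the space of \emph{representable} measures by
\[
 (D\mu)(f)=\int f'\,d\mu,\qquad \Mrep=D^{-1}(\F(K)).
\]
Then $\Mrep$ is a closed subspace of $\M$ containing $\ker D$. By Lemma~\ref{lem:norming}, a measure $\mu$ is representable if and only if $\int f_\alpha'\,d\mu\to0$ for all null nets $(f_\alpha)$. This is a form of the continuity axiom for the metric currents of Ambrosio and Kirchheim~\cite{AmK}. It gives a quick proof of the following property, which is proved for bounded domains in \cite[Section~6]{CK}.

\begin{lemma}\label{lem:module}
If $\mu\in\Mrep$ and $g$ is a bounded Borel function on $K$, then $g\mu\in\Mrep$.
\end{lemma}

\begin{proof}
Assume first that $g\in\Cyl$, and let $(f_\alpha)$ be a null net. Then $(g\sin f_\alpha)$ is a null net too, and
\[
 (g\sin f_\alpha)'-gf_\alpha'=(\sin f_\alpha)\,g'+g\,(\cos f_\alpha-1)f_\alpha'.
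\]
The right-hand side is uniformly bounded and tends to zero uniformly on compact subsets of $K$. By inner regularity, its integral with respect to $\mu$ tends to zero. Since $\int(g\sin f_\alpha)'\,d\mu\to0$, we get $\int gf_\alpha'\,d\mu\to0$. Thus $g\mu\in\Mrep$.

Now let $g$ be Borel with $|g|\le1$, and let $0<\varepsilon<1$. The theorems of Luzin and Stone--Weierstrass give a compact set $L\subset K$ with $|\mu|(K\setminus L)<\varepsilon$ and $h\in\Cyl$ with $|h-g|<\varepsilon$ on $L$. After composing $h$ with a $C^1$ function $\R\to[-3,3]$ which is the identity on $[-2,2]$, we also have $|h|\le3$. Then $\norm{h\mu-g\mu}\le\varepsilon\norm\mu+4\varepsilon$. This suffices, because $\Mrep$ is closed.
\end{proof}

\subsection{A projection onto the representable measures}

\begin{proposition}\label{prop:projection}
There is a linear projection $P$ of $\M$ onto $\Mrep$ with $\norm P\le C$.
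\end{proposition}

\begin{proof}
\textbf{Step 1.} For each finite set $S\subset\M$ and each $\varepsilon\in(0,1)$ there is a linear map $P_{S,\varepsilon}:\linspan S\to\Mrep$ such that
\begin{equation}\label{eq:local}
\begin{aligned}
 |P_{S,\varepsilon}\mu|&\le(C+\varepsilon)|\mu|&&\text{for }\mu\in\linspan S,\\
 \norm{P_{S,\varepsilon}\mu-\mu}&\le\varepsilon&&\text{for }\mu\in S\cap\Mrep.
\end{aligned}
\end{equation}

\smallskip

If $S\cap\Mrep\subset\{0\}$, the zero map works. Otherwise normalize $\sum_{\mu\in S}|\mu|$ to a probability $\nu$. Each element of $\linspan S$ has a bounded density with respect to $\nu$. Write $S\cap\Mrep=\{u_1\nu,\dots,u_k\nu\}$, where the $u_i$ are Borel maps into a separable subspace $Y\subset X$.

For each $(a_1,\dots,a_k)\in Y^k$ there are $x_1^*,\dots,x_k^*\in X^*$ such that the operator $T=\sum_ix_i^*(\cdot)a_i$ satisfies
\begin{equation}\label{eq:open}
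 \norm T<C+\varepsilon,\qquad\norm{Ta_j-a_j}<\varepsilon\quad(j=1,\dots,k).
\end{equation}
Indeed, a projection of norm at most $C$ onto $\linspan\{a_1,\dots,a_k\}$ can be written in this form. For fixed functionals, \eqref{eq:open} defines an open subset of $Y^k$. As $Y^k$ is separable, countably many of these open sets cover it. Take their preimages under $(u_1,\dots,u_k)$ and make them disjoint. We obtain a countable Borel partition $(A_l)$ of $K$ and functionals $x_{l,i}^*$ such that, for $t\in A_l$, the operator $T_t=\sum_ix_{l,i}^*(\cdot)u_i(t)$ satisfies \eqref{eq:open} with $a_j=u_j(t)$.

For $u\nu\in\linspan S$, let $P_{S,\varepsilon}(u\nu)$ be the measure with density $t\mapsto T_tu(t)$ with respect to $\nu$. Then \eqref{eq:local} follows from \eqref{eq:open}. Moreover,
\[
 P_{S,\varepsilon}(u\nu)=\sum_l\Big(\sum_{i=1}^k\mathbf 1_{A_l}\,(x_{l,i}^*\circ u)\,u_i\nu\Big).
\]
The series converges in norm, and its terms lie in $\Mrep$ by Lemma~\ref{lem:module}. Hence so does its sum.

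\smallskip

\textbf{Step 2.} Passage to the limit.

\smallskip

We apply a Lindenstrauss-type compactness argument. Direct the pairs $(S,\varepsilon)$ by letting $S$ increase and $\varepsilon$ decrease. Fix $\mu\in\M$. Whenever $\mu\in S$, \eqref{eq:local} shows that $P_{S,\varepsilon}\mu=v|\mu|$ for some $v$ with $\norm{v(\cdot)}\le C+1$. These measures lie in a weakly compact set, namely the image of a closed ball of the reflexive space $L^2(|\mu|;X)$ under the bounded operator $v\mapsto v|\mu|$. Let $P\mu$ be their weak ultralimit. Then $P$ is linear, and its values lie in the weakly closed subspace $\Mrep$. By \eqref{eq:local}, $\norm P\le C$ and $P$ is the identity on $\Mrep$.
\end{proof}

\subsection{From the bidual to measures}
It remains to associate measures with elements of $\F(K)^{**}$. We use cut-off functions to discard the part of a functional which lives at infinity, an idea found in \cite{AP} and \cite[Section~7]{CK}.

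\begin{proposition}\label{prop:measure}
There is a linear map $R:\F(K)^{**}\to\Cyl_0^*$ which is the identity on $\F(K)$ and has the following property: for each $z\in\F(K)^{**}$ there is $\mu\in\M$ with $D\mu=Rz$ and $\norm\mu\le\norm z$.
\end{proposition}

\begin{proof}
Take a nonincreasing $\eta\in C^1(\R)$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $g_0=0$ and $g_n(x)=\eta(\norm x_H/n)$ for $n\ge1$. The functions $g_n$ are $C^1$, they increase pointwise to $1$, and $\norm{g_n'}_\infty\to0$. We will show that
\begin{equation}\label{eq:R}
 (Rz)(f)=\lim_n\pair z{g_nf},\qquad f\in\Cyl_0,
\end{equation}
defines the required map. The formula is linear in $z$. For $z\in\F(K)$ the limit is $\pair zf$, since $(g_nf)$ is bounded in $\Lip_0(K)$ and converges pointwise to $f$. So we fix $z\in\F(K)^{**}$ and look for $\mu\in\M$ with $\norm\mu\le\norm z$ such that the limit exists and equals $(D\mu)(f)$.

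Let $f\in C^1(X)$ be Lipschitz with $f(0)=0$. Convexity of $K$ gives $|\pair zf|\le\norm z\sup_{x\in K}\norm{f'(x)}$. By the Hahn--Banach theorem there is $m\in\ell_\infty(K;X^*)^*$ with $\norm m\le\norm z$ and $m(f')=\pair zf$ for all such $f$. Give $K_n=\{x\in K:\norm x_H\le2n\}$ the weak topology, in which it is compact, and put
\[
 m_n(\omega)=m\big((g_n-g_{n-1})\omega\big),\qquad\omega\in C(K_n;X^*),
\]
where the product is taken to be zero on $K\setminus K_n$. The functions $g_n-g_{n-1}$ are nonnegative and add up to $1$. Therefore $\norm{\sum_{n\le N}(g_n-g_{n-1})\omega_n}_\infty\le1$ whenever all $\norm{\omega_n}_\infty\le1$, and so $\sum_n\norm{m_n}\le\norm z$. Let $\mu_n$ be the measure on $K_n$ which represents $m_n$ by Singer's theorem.

We check that $\mu_n$ can be viewed as an element of $\M$. If $(e_i)$ is an orthonormal basis of $(X,\norm\cdot_H)$, then
\[
 \sum_i\int\pair x{e_i}_H^2\,d|\mu_n|(x)\le4n^2\norm{\mu_n}<\infty.
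\]
Thus all but countably many of the weakly continuous functions $\pair\cdot{e_i}_H$ vanish on the support of $|\mu_n|$. This support is therefore a norm-separable closed set, and on such a set the weak and the norm Borel sets coincide.

Now put $\mu=\sum_n\mu_n\in\M$, so that $\norm\mu\le\norm z$. For $f\in\Cyl_0$ we have $f'|_{K_n}\in C(K_n;X^*)$ and $\norm{fg_n'}_\infty\to0$. Consequently,
\[
 (D\mu)(f)=\sum_nm_n(f'|_{K_n})=\lim_nm(g_nf')=\lim_nm\big((g_nf)'\big)=\lim_n\pair z{g_nf}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $z\in\F(K)^{**}$ choose any $\mu\in\M$ with $D\mu=Rz$ and set
\[
 Qz=DP\mu\in\F(K).
\]
The choice does not matter: $P$ is the identity on $\ker D\subset\Mrep$, so $DP$ vanishes on $\ker D$. Hence $Q$ is linear. Choosing $\mu$ with $\norm\mu\le\norm z$, we get $\norm Q\le C$. If $z\in\F(K)$, then $D\mu=z$, so $\mu\in\Mrep$ and $Qz=D\mu=z$.
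\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

Now $X$ is an arbitrary Banach space and $Q:\F(M)^{**}\to\F(M)$ is a projection with $\norm Q\le C$. After a translation and a dilation, we may assume that $3U_X\subset M$. Fix a subspace $V\subset X$ of finite dimension $d\ge1$. Let $\lambda$ be the Lebesgue measure on $V$ normalized by $\lambda(B_V)=1$, and write $L^p=L^p(2U_V,\lambda)$.

\subsection{Averaged derivatives}
The first lemma is a version of the operator $H$ from \cite[Section~8]{CK}, defined for all directions in $X$ at once. The observation that averaged derivatives belong to the free space goes back to \cite{GK}.

\begin{lemma}\label{lem:H}
There is a bilinear map $H:L^1\times X\to\F(M)$ such that $\norm{H(w,x)}\le C\norm w_1\norm x$ and
\begin{equation}\label{eq:H}
 \pair{H(w,v)}f=\int w\,\partial_vf\,d\lambda,\qquad w\in L^1,\ v\in V,\ f\in\Lip_0(M).
\end{equation}
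\end{lemma}

\begin{proof}
The integral in \eqref{eq:H} makes sense by Rademacher's theorem in $V$. For a finite-dimensional subspace $E$ with $V\subset E\subset X$ and for $n\in\N$, let $\sigma_{E,n}$ be the uniform probability on $n^{-1}B_E$. By Rademacher's theorem in $E$, the expression
\begin{equation}\label{eq:average}
 \iint w(t)\,\partial_xf(t+y)\,d\sigma_{E,n}(y)\,d\lambda(t)
\end{equation}
is a trilinear form in $(w,x,f)\in L^1\times E\times\Lip_0(M)$ of norm at most one. Its ultralimit over increasing $E$ and $n$ defines a bilinear map $J:L^1\times X\to\F(M)^{**}$ of norm at most one.

Let $v\in V$ and $w\in C_c^1(2U_V)$. By Fubini's theorem and integration by parts in $t$, the value of \eqref{eq:average} for $x=v$ is $-\iint\partial_vw(t)f(t+y)\,d\lambda(t)\,d\sigma_{E,n}(y)$. Since $|f(t+y)-f(t)|\le\norm f_{\Lip}/n$, we obtain
\[
 \pair{J(w,v)}f=-\int f\,\partial_vw\,d\lambda=\int w\,\partial_vf\,d\lambda.
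\]
In particular, $J(w,v)$ is the Bochner integral $-\int\partial_vw(t)\delta(t)\,d\lambda(t)\in\F(M)$. By density, $J(w,v)\in\F(M)$ and $\pair{J(w,v)}f=\int w\,\partial_vf\,d\lambda$ for all $w\in L^1$. So we can take $H=Q\circ J$.
\end{proof}

\subsection{Functions supported near the subspace}
The next lemma can be deduced from the theorem of Aliaga, Petitjean, Proch\'azka and Veeorg \cite[Theorem~A]{APPV}, who also work with disjointly supported functions. The case we need has a short direct proof.

\begin{lemma}\label{lem:signs}
Let $G:L^2\to\F(M)$ be a bounded operator and let $(w_n)$ be bounded in $L^2$. Let $f_n:X\to\R$ be $1$-Lipschitz functions such that $f_n(x)=0$ whenever $x\in V$ or $\dist(x,V)\ge1/n$. Then $\pair{Gw_n}{f_n}\to0$.
\end{lemma}

\begin{proof}
Suppose not. After changing the signs of some $f_n$, we have $\pair{Gw_n}{f_n}>c>0$ for infinitely many $n$. Note that $|f_n|\le\dist(\cdot,V)$. So, for $s>0$, the $1$-Lipschitz function $f_{n,s}=\sgn(f_n)(|f_n|-s)^+$ vanishes outside $\{x:s<\dist(x,V)<1/n\}$. As $s\to0$, it tends to $f_n$ pointwise, hence weak$^*$. We can therefore choose recursively $n_1<n_2<\cdots$ and $s_k>0$, with $1/n_{k+1}\le s_k$, so that the functions $h_k=f_{n_k,s_k}$ satisfy $\pair{Gw_{n_k}}{h_k}>c$.

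The sets $\{h_k\ne0\}$ are pairwise disjoint, so every finite sum $\sum\pm h_k$ is $2$-Lipschitz. Averaging over independent random signs $r_k$, we get
\[
 cN\le\mathbb E\Big\langle G\sum_{k\le N}r_kw_{n_k},\sum_{k\le N}r_kh_k\Big\rangle
 \le2\norm G\,\mathbb E\Big\|\sum_{k\le N}r_kw_{n_k}\Big\|_2
 \le2\norm G\sqrt N\sup_n\norm{w_n}_2.
\]
This is false for large $N$.
\end{proof}

\subsection{Construction of the projection}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $n\in\N$ let $Z_n\subset B_V$ be a maximal set which contains $0$ and whose points are at mutual distances at least $2/n$. It is finite. Define $\varphi_n:X\to X$ by
\[
 \varphi_n(x)=\sum_{z\in Z_n}\big(1-n\norm{x-z}\big)^+(x-z).
\]
Then $\varphi_n(0)=0$, $\varphi_n(V)\subset V$, and $\varphi_n(x)=0$ if $\dist(x,V)\ge1/n$. Fix $\varepsilon\in(0,1]$.

\smallskip

\textbf{Step 1.} The map $\varphi_n$ is $1$-Lipschitz, and $\varphi_n-\operatorname{Id}_X$ is $2\varepsilon$-Lipschitz on each ball $B_X(z,\varepsilon/n)$, $z\in Z_n$.

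\smallskip

On $B_X(z,1/n)$ only the term indexed by $z$ can be nonzero. So, for $\norm b\le\norm a\le1/n$,
\[
 \varphi_n(z+a)-\varphi_n(z+b)=(1-n\norm a)(a-b)-n(\norm a-\norm b)\,b.
\]
This vector has norm at most $(1-n\norm a+n\norm b)\norm{a-b}\le\norm{a-b}$. Its distance from $a-b$ is at most $2n\norm a\norm{a-b}$, which gives the second assertion. For the first, split any segment in $X$ into finitely many segments, each lying in one ball $B_X(z,1/n)$ or in the zero set of $\varphi_n$.

\smallskip

\textbf{Step 2.} There are operators $T_n:X\to X$ such that
\[
 \norm{T_n}\le C,\qquad\norm{T_nv-v}\le2\varepsilon\norm v\quad(v\in V),\qquad\dist(T_nx,V)\to0\quad(x\in X).
\]

\smallskip

Let $A_n$ be the union of the disjoint balls $U_V(z,\varepsilon/n)\subset2U_V$, $z\in Z_n$. By maximality of $Z_n$, the concentric balls of radius $2/n$ cover $B_V$, so $\lambda(A_n)\ge(\varepsilon/2)^d$. Hence the probability densities $w_n=\mathbf 1_{A_n}/\lambda(A_n)$ form a bounded sequence in $L^2$. Put
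\[
 T_nx=\widetilde{\varphi_n}\big(H(w_n,x)\big),\qquad x\in X.
\]
By Lemma~\ref{lem:H} and Step~1, $\norm{T_n}\le C$. For $v\in V$ and $x^*\in B_{X^*}$, formula \eqref{eq:H} and Step~1 give
\[
 |x^*(T_nv-v)|=\Big|\int w_n\big(\partial_v(x^*\circ\varphi_n)-x^*(v)\big)\,d\lambda\Big|\le2\varepsilon\norm v.
\]
Finally, fix $x\in X$ and choose $x_n^*\in B_{X^*}$ vanishing on $V$ with $x_n^*(T_nx)=\dist(T_nx,V)$. Lemma~\ref{lem:signs} applies to $G=H(\cdot,x)$, restricted to $L^2\subset L^1$, and to $f_n=x_n^*\circ\varphi_n$. It yields
\[
 \dist(T_nx,V)=\pair{H(w_n,x)}{x_n^*\circ\varphi_n}\to0.
\]

\smallskip

\textbf{Step 3.} Conclusion.

\smallskip

For each $x\in X$ the sequence $(T_nx)$ is bounded and approaches the finite-dimensional space $V$. It is therefore relatively norm compact, and its ultralimit $P_\varepsilon x$ lies in $V$. This defines an operator $P_\varepsilon:X\to V$ with $\norm{P_\varepsilon}\le C$ and $\norm{P_\varepsilon v-v}\le2\varepsilon\norm v$ for $v\in V$. The pointwise ultralimit of the sequence $(P_{1/k})_{k\in\N}$ is a projection of $X$ onto $V$ of norm at most $C$.
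\end{proof}

\end{document}
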